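\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\kk}{\Bbbk}
\newcommand{\bA}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\cU}{\mathcal U}
\newcommand{\wU}{\widehat{\mathcal U}}
\newcommand{\bU}{\overline{\mathcal U}}
\newcommand{\tU}{\widetilde{\mathcal U}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\Et}{E^{\mathrm{top}}}
\newcommand{\Ft}{F^{\mathrm{top}}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osp}{osp}
\DeclareMathOperator{\GK}{GKdim}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
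\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Annihilators of Verma modules]{Annihilators of
$\cU_q(\osp(1,2l))$-Verma modules for all values of $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lanzmann proved an annihilation theorem for the Verma modules over
$\cU_q(\osp(1,2l))$. It concerns a locally finite subalgebra, and $q$ is an
indeterminate. We determine exactly when this theorem holds in the whole
algebra, over any field of characteristic $\neq2$ and for any $q$ with
$q^2\neq1$. It always holds if $q$ is not a root of unity. At a root of unity it
holds if and only if the highest weight is unramified and the order of the
parameter is odd (or divisible by $4$, if $l=1$). In every case the annihilator
is the radical of a centrally generated ideal. We also prove the classical
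statement conjectured by Lanzmann.
\end{abstract}
\maketitle

\section{Introduction}

Duflo proved that the kernel of the central character generates the annihilator
of a Verma module over a complex semisimple Lie algebra. For $\fg=\osp(1,2l)$ the
centre is too small. Gorelik and Lanzmann \cite{GL} showed that the statement
becomes true with the centralizer of the even part, the ghost centre of \cite{G}.
The quantum versions of these two theorems are due to Joseph and Letzter
\cite{JL2} and to Lanzmann \cite[Theorem 6.5]{L}. They describe the annihilator
inside a subalgebra of locally finite elements, the parameter being an
indeterminate. Later treatments of the Joseph--Letzter theorem \cite{BK,VY} allow
certain complex values of the parameter, and still concern the locally finite
part. Our aim is to settle the question for the whole algebra and for every value
of the parameter.

Let $\kk$ be a field of characteristic $\neq2$ and let $q\in\kk^*$, $q^2\neq1$.
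Let $\bU=\cU_{-q}(\fg)$ be the quantum enveloping superalgebra without divided
powers; the sign comes from the Zhang transformation \cite{Zh,L}. Denote by $\cZ$
its supercentre and by $\cA$ the centralizer of its even part. Let
$M=M^+\oplus M^-$ be a Verma module of highest weight $\Lambda$, decomposed
according to parity. We study the equalities
\begin{align}
\Ann_{\bU}M^{\eps}&=\bU\Ann_{\cA}M^{\eps}\qquad(\eps=+\text{ and }\eps=-),
\label{A1}\\
\Ann_{\bU}M&=\bU\Ann_{\cA}M,\label{A2}\\
\Ann_{\bU}M&=\bU\Ann_{\cZ}M.\label{A3}
\end{align}
If $q$ is not a root of unity, then \eqref{A1} and \eqref{A2} always hold, and
\eqref{A3} holds exactly under the condition found in \cite{L}
(Theorem~\ref{main1}).

If $-q$ has finite order $m$, the answer is quite different
(Theorem~\ref{main2}). The three equalities are equivalent, so that $\cA$ never
succeeds where $\cZ$ fails. They hold if and only if both of the following
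conditions are satisfied:
\begin{itemize}
\item $m$ is odd, or $l=1$ and $4$ divides $m$;
\item $\Lambda$ is \emph{unramified}: for each root $\gamma$ of $o(2l+1)$, the
scalar $\Lambda(k_\gamma)^2q^{2(\rho,\gamma)}$ is either equal to $1$ or is not a
power of $q^{(\gamma,\gamma)}$.
\end{itemize}
Whenever \eqref{A2} holds we give explicit generators. When it fails we do not
give generators, but the annihilator is still determined by the centre: it is a
prime ideal, nilpotent modulo $\bU\Ann_{\cZ}M$. Finally we prove \eqref{A1} for
the classical enveloping algebra (Theorem~\ref{classical}), as conjectured in
\cite[6.5.1]{L}.

As in \cite{L}, we work in the extension $\wU$ of an ordinary quantum enveloping
algebra by a finite group. Our results on $\wU$ (Theorems~\ref{hat1}
and~\ref{hat2}) are valid for every irreducible root system. For roots of unity
of odd order, a remark in \cite{BK} states a formula for the annihilator in the
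locally finite part, deduced from the work of Brown and Gordon \cite{BG} on
unramified central characters. Theorem~\ref{hat2} shows that in the whole algebra
such a formula is true for the unramified weights and for no others.

We use neither the theorem of \cite{JL2} nor PRV determinants. We show that the
central quotients of $\wU$ are semiprime and free over
$\cU^-\otimes(\cU^+)^{\mathrm{op}}$, and that linked Verma modules have the same
annihilator. Several ingredients have earlier sources. Freeness over the centre
goes back to \cite{JL1}, and our generators are modelled on Steinberg's basis
\cite{St2}. The leading terms of the central elements were found in \cite{DKP}.
Moving a highest weight along a root string is in the spirit of Mathieu's twisted
localization \cite{Mat}. For $l=1$, the way the centre depends on the order of
$q$ was worked out by Arnaudon and Bauer \cite{AB}.

Section~\ref{secback} fixes the notation. Section~\ref{secquot} deals with the
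central quotients of $\wU$, and Section~\ref{seclink} compares annihilators of
Verma modules. The annihilation theorem is proved in Section~\ref{secgen} for $q$
not a root of unity, and roots of unity are treated in Section~\ref{secroot}.
Section~\ref{seccl} contains the classical case.

\section{Background}\label{secback}

\subsection{Notations}
Annihilators and centralizers commute with extension of scalars, and our theorems
descend from $\overline\kk$ to $\kk$. We therefore assume that $\kk$ is
algebraically closed, and we fix $\sqrt q\in\kk^*$.

Let $\Delta$ be an irreducible reduced root system with simple roots
$\alpha_1,\dots,\alpha_l$, Cartan matrix $(a_{ij})$, fundamental weights
$\omega_i$, Weyl group $W$, root lattice $Q$ and weight lattice $P$. Let $P^+$ be
the set of dominant weights, $N$ the number of positive roots and $\rho$ their
half sum. Fix a lattice $L$ with $Q+2P\subset L\subset P$, and a $W$-invariant
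inner product with $(L,Q)\subset\Z$. Put $q_\gamma=q^{(\gamma,\gamma)/2}$ and
$q_i=q_{\alpha_i}$. We assume throughout that
\begin{equation}\label{hyp}
q_i^{2}\neq1,\qquad q_i^{2r}\neq1\quad\text{for }1\leq r\leq-a_{ij}.
\end{equation}

\subsection{The algebra $\cU$}
Let $\mathbf q$ be an indeterminate. Let $\bA$ be the ring obtained from
$\Z[\mathbf q^{\pm1/2}]$ by inverting the elements $\mathbf q_i^{2}-1$ and
$\mathbf q_i^{2r}-1$ corresponding to \eqref{hyp}. The Drinfeld--Jimbo algebra
over the fraction field of $\bA$ has generators $E_i,F_i,K_\mu$ $(\mu\in L)$,
subject to $K_0=1$, $K_\mu K_{\mu'}=K_{\mu+\mu'}$,
$$K_\mu E_i=\mathbf q^{(\mu,\alpha_i)}E_iK_\mu,\quad
K_\mu F_i=\mathbf q^{-(\mu,\alpha_i)}F_iK_\mu,\quad
[E_i,F_j]=\delta_{ij}\frac{K_{\alpha_i}-K_{\alpha_i}^{-1}}
{\mathbf q_i-\mathbf q_i^{-1}},$$
and the quantum Serre relations. Let $\cU_\bA$ be the $\bA$-subalgebra with the
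same generators, and let $\cU=\cU_\bA\otimes_\bA\kk$ be its specialization at
$\sqrt q$. The $E_i$ and the $F_i$ generate subalgebras $\cU^+$ and $\cU^-$. The
\emph{weight} of an element of $\cU$ always means its degree for the natural
$Q$-gradation.

\subsubsection{}\label{pbw}
Fix a reduced expression $w_\circ=s_{i_1}\cdots s_{i_N}$ of the longest element.
Put $w_s=s_{i_1}\cdots s_{i_s}$ and $\gamma_s=w_{s-1}\alpha_{i_s}$. Lusztig's
automorphisms $\mathsf T_i$ preserve $\cU_\bA$, and
$\mathsf T_{i_1}\cdots\mathsf T_{i_{s-1}}$ sends $E_{i_s},F_{i_s}$ to the root
vectors $E_{\gamma_s},F_{\gamma_s}$. For $a\in\N^N$ set
$E^a=E_{\gamma_N}^{a_N}\cdots E_{\gamma_1}^{a_1}$ and
$F^a=F_{\gamma_N}^{a_N}\cdots F_{\gamma_1}^{a_1}$. These are bases of $\cU^+$ and
$\cU^-$, and the $F^aK_\mu E^b$ form a basis of $\cU$. The same holds over $\bA$
(see \cite{DK} and \cite[2.3]{LTV}).

Order the pairs $(a,b)\in\N^{2N}$ first by the height of
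$\sum(a_s+b_s)\gamma_s$, and then lexicographically. By the
Levendorskii--Soibelman relations (see \cite[1.7]{DK}),
\begin{equation}\label{lead}
(F^aK_\mu E^b)(F^{a'}K_{\mu'}E^{b'})\in
\kk^*F^{a+a'}K_{\mu+\mu'}E^{b+b'}+\text{lower terms}.
\end{equation}
Hence $\cU$ is a noetherian domain. Its Gelfand--Kirillov dimension is $2N+l$.

\subsubsection{Central elements}
For $\lambda\in P^+$ let $V(\lambda)$ be the simple module of highest weight
$\lambda$ for the parameter $\mathbf q$. Let $z_\lambda$ be the central element
which represents its quantum trace under the Rosso form (\cite[6.22--6.23]{Ja},
\cite[7.1]{J}). The bases $(F^a)$ and $(E^a)$ are orthogonal for the Drinfeld
pairing, and the pairing of $F^a$ with the divided power monomial $E^{(a)}$ is a
unit of $\bA$ \cite[8.29--8.30]{Ja}. In these bases,
\begin{equation}\label{zl}
z_\lambda=\sum c_{a,b,\mu}\,
\tr\bigl(F^{(b)}E^{(a)}\,|\,V(\lambda)_\mu\bigr)\,F^aK_{-\mu-\mu'}E^b .
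\end{equation}
The sum is over the weights $\mu,\mu'$ of $V(\lambda)$ and the $a,b$ with
$\sum a_s\gamma_s=\sum b_s\gamma_s=\mu'-\mu$. The $c_{a,b,\mu}$ are units of
$\bA$, and $c_{0,0,\mu}=\mathbf q^{-2(\rho,\mu)}$. Divided powers preserve the
Weyl lattice of $V(\lambda)$, so $z_\lambda\in\cU_\bA$. By the Harish-Chandra
isomorphism, the $z_\lambda$ multiply like the characters of the $V(\lambda)$.
Their images in $\cU$ therefore span a central subalgebra $Z\simeq\kk[P]^W$. It
is the polynomial algebra on the $z_i:=z_{\omega_i}$.

\subsection{The algebra $\wU$}
Let $\Gamma$ be a finite subgroup of $\Hom(Q,\kk^*)$. It acts on $\cU$ through
the gradation, and we set $\wU=\cU\rtimes\kk\Gamma$. Let $H$ be the abelian group
$\{K_\mu\}\times\Gamma$. Then $\wU\simeq\cU^-\otimes\kk H\otimes\cU^+$, and
\eqref{lead} holds with elements of $H$ in place of $K_\mu,K_{\mu'}$. The algebra
$\wU$ is noetherian, and $\GK\wU=2N+l$.

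Conjugation by $h\in H$ multiplies the elements of weight $\nu$ by a scalar
$h(\nu)$. Let $H_0$ be the kernel of the resulting map $H\to\Hom(Q,\kk^*)$. It is
central in $\wU$. If $q$ is not a root of unity then $H_0=1$. Otherwise $H/H_0$
is finite, of order invertible in $\kk$.

\subsubsection{Representations}\label{rep}
For a character $\Lambda$ of $H$ and $\nu\in Q$, put
$\Lambda_\nu(h)=\Lambda(h)h(\nu)$. Let $M(\Lambda)=\cU^-v$ be the Verma module of
highest weight $\Lambda$. We grade it by $Q$, with $v$ in degree $0$, so that $H$
acts in degree $\nu$ by $\Lambda_\nu$. Its annihilator $I(\Lambda)$ in $\wU$ is a
graded ideal. Define $t_\Lambda\in\Hom(P,\kk^*)$ by
$$t_\Lambda(\mu)=\Lambda(K_{2\mu})\,q^{2(\rho,\mu)}.$$
By \eqref{zl}, $Z$ acts on $M(\Lambda)$ by the character
$\chi_\Lambda:z_\lambda\mapsto\sum_\mu\dim V(\lambda)_\mu\,t_\Lambda(-\mu)$.
Every character of $Z$ is of this form, and $\chi_\Lambda=\chi_{\Lambda'}$ if and
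only if $t_{\Lambda'}\in Wt_\Lambda$.

We call $\Lambda$ and $\Lambda'$ \emph{linked} if $\chi_\Lambda=\chi_{\Lambda'}$
and $\Lambda|_{H_0}=\Lambda'|_{H_0}$. Since $\cU^-$ is a domain, every non-zero
graded submodule of $M(\Lambda)$ contains a Verma module, whose highest weight is
linked to $\Lambda$.

\subsection{The superalgebra $\bU$}\label{super}
Whenever $\bU$ is mentioned, the data are as follows. The characteristic is not
$2$, and $q^2\neq1$. The root system is $B_l$, the lattice $L=Q$ has an
orthonormal basis $\beta_1,\dots,\beta_l$, and $\alpha_i=\beta_i-\beta_{i+1}$
with $\beta_{l+1}=0$. Then \eqref{hyp} holds. The group $\Gamma$ consists of the
$\xi_\mu:\nu\mapsto(-1)^{(\mu,\nu)}$, $\mu\in Q/2Q$. Following \cite{L}, let
$\bU$ be the subalgebra of $\wU$ generated by
$$e_i=\xi_{\beta_{i+1}}E_i,\qquad f_i=\xi_{\beta_i}F_i,\qquad
k_\mu=\xi_\mu K_\mu .$$
Parity is defined by conjugation by $\xi:=\xi_{2\omega_l}$. One has
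$k_\mu(\nu)=(-q)^{(\mu,\nu)}$. The supercommutator of $e_i$ and $f_j$ vanishes
for $i\neq j$, and is a non-zero multiple of $k_{\alpha_i}-k_{\alpha_i}^{-1}$ for
$i=j$. For indeterminate $q$ the algebra $\bU$ is $\cU_{-q}(\fg)$
\cite[5.2]{L}; in general it is its De Concini--Kac specialization.

Give $E_i,F_i,K_\mu,\xi_\mu$ the degrees $\beta_{i+1},\beta_i,\mu,\mu$ in $Q/2Q$.
This is a gradation of $\wU$ whose components are the $\bU g$, $g\in\Gamma$. By
\eqref{zl}, $z_\lambda$ has degree $2\lambda$. Thus
$z_1,\dots,z_{l-1}\in\cZ$, and $T:=\xi z_l$ is an even element of $\bU$ which
commutes with the even elements and anticommutes with the odd ones. In particular
$T\in\cA$.

Since $H=\{k_\mu\}\times\Gamma$, the Verma modules of $\bU$ are the restrictions
of the $M(\Lambda)$. If $X$ is a $\wU$-module, $X^\eps$ denotes the eigenspace of
$\xi$ for the eigenvalue $\eps=\pm1$. The element $T$ acts on $M(\Lambda)$ as
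$c_\Lambda\xi$, where
\begin{equation}\label{cl}
c_\Lambda=\chi_\Lambda(z_l)=
t_\Lambda(-\omega_l)\prod_{i=1}^l\bigl(1+t_\Lambda(\beta_i)\bigr).
\end{equation}
For a root $\gamma$, the scalar
$t_\Lambda(\gamma)=\Lambda(k_\gamma)^2q^{2(\rho,\gamma)}$ depends only on the
$\bU$-module $M(\Lambda)$.

\section{The central quotients of $\wU$}\label{secquot}

In this section $q$ is arbitrary, and $\chi$ is a character of $Z$.

\subsection{}\label{free}
\begin{prop}
There is a finite dimensional subspace $\cH\subset\kk H$, containing $1$, such
that multiplication $\cU^-\otimes\cH\otimes Z\otimes\cU^+\to\wU$ is bijective.
\end{prop}
\begin{proof}
Choose a small vector $\delta\in\mathbb R\otimes Q$ such that $L+\delta$ meets no
wall, and put $\|\mu\|=|\mu+\delta|$. Let $B$ be the set of $\eta\in L$ such that
$$-(\eta+\delta)=w_\eta\Bigl(\sum 2c_i\omega_i\Bigr)\quad
\text{for some }w_\eta\in W\text{ and }0<c_i\leq1 .$$
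This set is finite and contains $0$. Every point of $-(L+\delta)$ lies in exactly
one open chamber, so $(\eta,\lambda)\mapsto\eta-2w_\eta\lambda$ is a bijection
from $B\times P^+$ onto $L$.

Fix $(\eta,\lambda)$. On the weights $\mu$ of $V(\lambda)$, the function
$$\|\eta-2\mu\|^2=\|\eta\|^2-4(\eta+\delta,\mu)+4|\mu|^2$$
attains its maximum only at $\mu=w_\eta\lambda$. By convexity,
$\|\eta-\mu-\mu'\|<\|\eta-2w_\eta\lambda\|$ for any two weights $\mu,\mu'$,
unless both equal $w_\eta\lambda$. Hence \eqref{zl} gives, for $g\in\Gamma$,
$$gK_\eta z_\lambda\in\kk^*gK_{\eta-2w_\eta\lambda}+
\sum_{\|\mu\|<\|\eta-2w_\eta\lambda\|}\cU^-gK_\mu\,\cU^+ .$$
The $gK_\mu$ form a basis of $\wU$ over $\cU^-\otimes(\cU^+)^{\mathrm{op}}$, and
every ball contains finitely many points of $L$. By triangularity the
$gK_\eta z_\lambda$ form another basis. Take for $\cH$ the span of the $gK_\eta$.
\end{proof}

\subsection{}\label{leadz}
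Let $\mathbf 1_i\in\N^N$ have $s$-th coordinate $1$ if $i_s=i$, and $0$
otherwise. Define $i^*$ by $\omega_{i^*}=-w_\circ\omega_i$, and put
$d_i=(\mathbf 1_{i^*},\mathbf 1_i)$. We need the following result of \cite{DKP}
over an arbitrary field.

\begin{lem}
The leading term of $z_i$ is a non-zero multiple of
$F^{\mathbf 1_{i^*}}K_{\omega_{i^*}-\omega_i}E^{\mathbf 1_i}$.
\end{lem}
\begin{proof}
The terms of greatest height in \eqref{zl} have $\mu=w_\circ\omega_i$ and
$\mu'=\omega_i$. Let $v_+$ and $v_-$ generate the highest and the lowest weight
lines of the Weyl lattice. The trace in \eqref{zl} is the product of the scalars
$F^{(b)}v_+/v_-$ and $E^{(a)}v_-/v_+$.

An extremal vector of weight $w_{s-1}\omega_i$ is a highest weight vector for the
rank one subalgebra attached to $\gamma_s$, of weight
$\langle w_{s-1}\omega_i,\gamma_s^\vee\rangle=\delta_{i,i_s}$. So it is killed by
$F_{\gamma_s}^{r}$ for $r>\delta_{i,i_s}$. For $r=\delta_{i,i_s}$, the operator
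$F_{\gamma_s}^r$ maps the lattice line of weight $w_{s-1}\omega_i$ bijectively
onto that of weight $w_s\omega_i$, with inverse $E_{\gamma_s}^r$. By induction on
$s$, the lexicographically greatest $b$ with $F^{(b)}v_+\neq0$ is $\mathbf 1_i$,
and $F^{(\mathbf 1_i)}v_+/v_-$ is a unit of $\bA$. The same argument applies to
$E^{(a)}v_-$, with the weights $-w_s\omega_{i^*}$.
\end{proof}

\subsection{}\label{semiprime}
\begin{prop}
The algebra $\wU/\wU\Ker\chi$ is semiprime.
\end{prop}
\begin{proof}
Write a non-zero $u\in\wU$ as $\sum F^ap_{a,b}E^b$ with $p_{a,b}\in\kk H$, and
let $\deg u$ be the greatest $(a,b)$ with $p_{a,b}\neq0$. Call $d\in\N^{2N}$
\emph{reduced} if its support contains the support of no $d_i$. The $d_i$ have
entries $0,1$ and disjoint supports. So each element of $\N^{2N}$ is uniquely of
the form $d+\sum r_id_i$ with $d$ reduced and $r\in\N^l$. By \eqref{lead} and
Lemma~\ref{leadz}, the leading terms of the elements
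$$F^ahE^b\prod_i\bigl(z_i-\chi(z_i)\bigr)^{r_i}\qquad
((a,b)\text{ reduced},\ h\in H,\ r\in\N^l)$$
run exactly once, up to scalars, through the PBW basis of $\wU$. These elements
therefore form a basis, and those with $r\neq0$ span $\wU\Ker\chi$. Consequently
no element of $\wU\Ker\chi$ has reduced degree, whereas any strictly larger ideal
$I$ contains an element $u$ of reduced degree $(a,b)$.

Positive multiples of $(a,b)$ are reduced. Replacing $u$ by
$u(F^aE^b)^{|\Gamma|-1}$, we may assume that $|\Gamma|$ divides $a$ and $b$. Then
$F^a$ and $E^b$ commute with $\Gamma$. If $p=p_{a,b}$, the coefficient of $u^2$
at $(2a,2b)$ is a non-zero multiple of $\sigma(p)\sigma'(p)$, where
$\sigma,\sigma'$ are automorphisms of $\kk H$ fixing $\Gamma$ pointwise. The
primitive idempotents of $\kk\Gamma$ split $\kk H$ into a product of domains, so
this coefficient is non-zero. Thus $\deg u^2=(2a,2b)$ is reduced, and
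$I^2\not\subset\wU\Ker\chi$.
\end{proof}

\section{Linked Verma modules}\label{seclink}

We show in this section that linked weights give the same annihilator
(Proposition~\ref{linked}).

\subsection{Reduction to rank one}\label{rankone}
Fix $i$. Let $\cL$ be the subalgebra generated by $E_i$, $F_i$ and $H$, and let
$\cL^0$ be its part of weight zero. Then
$M_i(\Lambda):=\kk[F_i]v\subset M(\Lambda)$ is an $\cL$-module.

\begin{lem}
If $M_i(\Lambda)$ and $M_i(\Lambda')$ have the same annihilator in $\cL^0$, then
$I(\Lambda)=I(\Lambda')$.
\end{lem}
\begin{proof}
Let $n\geq0$. An element of $\cL$ of weight $-n\alpha_i$ has the form $F_i^nu$
with $u\in\cL^0$. If $u\in\cL$ has weight $n\alpha_i$, then $F_i^nu\in\cL^0$.
Since $F_i$ acts injectively, the two modules have the same annihilator in $\cL$.
The same is then true in $\cP=\cL\,\cU^+$, whose weight spaces outside
$\Z\alpha_i$ act by zero. Now $M(\Lambda)=\wU\otimes_{\cP}M_i(\Lambda)$, and
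$\wU$ is a free right $\cP$-module by the PBW theorem. Hence $I(\Lambda)$ is the
largest two-sided ideal contained in $\wU\Ann_{\cP}M_i(\Lambda)$ (compare
\cite[5.1.7]{Di}).
\end{proof}

\subsection{}\label{linkgen}
\begin{lem}
If $q$ is not a root of unity and $\chi_\Lambda=\chi_{\Lambda'}$, then
$I(\Lambda)=I(\Lambda')$.
\end{lem}
\begin{proof}
For a group homomorphism $\phi:\kk^*\to\kk^*$ put
$\Lambda^{i,\phi}(h)=\Lambda(h)\phi(h(\alpha_i))$. We claim that
\begin{equation}\label{move}
I(\Lambda^{i,\phi})=I(\Lambda)\quad\text{if }
\phi(q_i^2)\in\{1,\,t_\Lambda(\alpha_i)^{-1}\}.
\end{equation}
The algebra $\cL^0$ is generated by $H$ and by the central element
$$C=(q_i-q_i^{-1})^2F_iE_i+q_iK_{\alpha_i}+q_i^{-1}K_{\alpha_i}^{-1}$$
of $\cL$. Passing from $\Lambda$ to $\Lambda^{i,\phi}$ fixes or inverts
$q_i\Lambda(K_{\alpha_i})$. So $C$ acts by the same scalar on $M_i(\Lambda)$ and
on $M_i(\Lambda^{i,\phi})$. An element $\sum c_hh\in\kk H$ acts on $F_i^nv$ by
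$\sum c_h\Lambda(h)h(\alpha_i)^{-n}$. This vanishes for all $n\geq0$ if and only
if
$$\sum_{h(\alpha_i)=x}c_h\Lambda(h)=0\quad\text{for every }x\in\kk^*.$$
Replacing $\Lambda$ by $\Lambda^{i,\phi}$ multiplies the last sum by $\phi(x)$.
Hence Lemma~\ref{rankone} gives \eqref{move}.

The group $\kk^*$ is divisible and $q_i^2$ has infinite order, so there is a
$\phi$ with $\phi(q_i^2)=t_\Lambda(\alpha_i)^{-1}$. For this $\phi$ one has
$t_{\Lambda^{i,\phi}}=s_it_\Lambda$. We may thus assume that
$t_{\Lambda'}=t_\Lambda$. The map $h\mapsto(h(\alpha_i))_i$ embeds $H$ in
$(\kk^*)^l$. Extend $\Lambda'/\Lambda$ to a character $(\phi_1,\dots,\phi_l)$ of
$(\kk^*)^l$. Evaluation at $K_{2\omega_i}$ gives $\phi_i(q_i^2)=1$, and $l$
applications of \eqref{move} finish the proof.
\end{proof}

\subsection{}\label{normal}
If $q$ is a root of unity, let $n(\gamma)\geq2$ be the order of $q_\gamma^2$. The
next lemma is standard (compare \cite[3.1]{DK}). We recall the proof, since we
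allow all the orders permitted by \eqref{hyp}.

\begin{lem}
The elements $E_\gamma^{n(\gamma)}$ and $F_\gamma^{n(\gamma)}$ commute, up to
roots of unity, with each $E_j$, each $F_j$ and each $h\in H$.
\end{lem}
\begin{proof}
Let $n=n(\alpha_i)$. Since $[n]_{q_i}=0$, the element $E_i^n$ commutes with all
the $F_j$. For $j\neq i$, condition \eqref{hyp} gives $n\geq1-a_{ij}$, so
$(\ad E_i)^nE_j=0$. The inner binomial coefficients in this identity vanish. What
remains says that $E_i^nE_j$ and $E_jE_i^n$ differ by a root of unity. The same
argument applies to $F_i^n$. Finally, the $\mathsf T_j$ normalize the group of
automorphisms of $\cU$ that rescale the generators, because $\mathsf T_j^{\pm1}$
sends each generator to an eigenvector of this group. The assertion follows for
every $\gamma$.
\end{proof}

In particular these elements are normal, and $E_\gamma^{n(\gamma)}$ kills every
Verma module. For a sufficiently divisible $r$, all the $E_\gamma^r$,
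$F_\gamma^r$ and $h^r$ are central.

\subsection{}\label{verma}
\begin{lem}
Let $q$ be a root of unity, $\gamma$ a positive root, and $n\geq1$ an integer
with $t_\Lambda(\gamma)=q_\gamma^{2n}$. Then $\Lambda'=\Lambda_{-n\gamma}$
satisfies $t_{\Lambda'}=s_\gamma t_\Lambda$ and $I(\Lambda')=I(\Lambda)$.
\end{lem}
\begin{proof}
The first equality follows from the definitions. We next show that
$M(\Lambda')$ embeds in $M(\Lambda)$. This means that the map
$y\mapsto(\Lambda(K_{\alpha_i})E_iyv)_i$ is not injective on $\cU^-_{-n\gamma}$.
In PBW bases, its entries are universal Laurent polynomials over $\bA$ in the
$t_\Lambda(\alpha_i)$. Write $\gamma=w\alpha_j$, use the $t_\Lambda(w\alpha_i)$
as variables, and substitute $\mathbf q_j^{2n}$ for the $j$-th one.

For the parameter $\mathbf q$, the embedding exists for every highest weight
$\mathbf q^\lambda$ with $\lambda\in P$ and
$\langle\lambda+\rho,\gamma^\vee\rangle=n$ \cite[4.4.9]{J}. So the minors of size
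$\dim\cU^-_{-n\gamma}$ vanish whenever the remaining variables take values
$\mathbf q_i^{2r_i}$, $r_i\in\Z$. They therefore vanish identically, and the
embedding exists over $\kk$.

Both Verma modules are free of the same finite rank over the central polynomial
algebra generated by the $F_{\gamma_s}^r$. Hence some non-zero element $y$ of
this algebra maps $M(\Lambda)$ into $M(\Lambda')$. As $y$ acts injectively, each
of the two modules embeds in the other.
\end{proof}

\subsection{}\label{linked}
\begin{prop}
For any $q$, if $\Lambda$ and $\Lambda'$ are linked then
$I(\Lambda)=I(\Lambda')$.
\end{prop}
\begin{proof}
By Lemma~\ref{linkgen} we may assume that $q$ is a root of unity. For any roots
$\gamma,\gamma'$ one has $q^{2n(\gamma)(\gamma,\gamma')}=1$, so $n(\gamma')$
divides $n(\gamma)\langle\gamma,\gamma'^\vee\rangle$. Thus the $n(\gamma)\gamma$
form a root system, with Weyl group $W$ and weight lattice
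$P^*=\bigoplus\Z\,n(\alpha_i)\omega_i$. For $\mu\in P^*$ one has
$K_{2\mu}\in H_0$, so $t_\Lambda$ and $t_{\Lambda'}$ agree on $P^*$. Hence
$t_{\Lambda'}=wt_\Lambda$, where $w$ fixes $t_\Lambda|_{P^*}$.

By Steinberg's theorem \cite[\S\S5, 8]{St1}, the stabilizer of a character of the
weight lattice of a root system is generated by the reflections in the roots on
which this character is trivial. So $w$ is a product of reflections $s_\gamma$
with $t_\Lambda(\gamma)^{n(\gamma)}=1$. This condition says that
$t_\Lambda(\gamma)$ is a power of $q_\gamma^2$, and it depends only on
$\Lambda|_{H_0}$. Repeated use of Lemma~\ref{verma} therefore reduces us to the
case $t_{\Lambda'}=t_\Lambda$.

Every character of the finite group $H/H_0\subset\Hom(Q,\kk^*)$ is the evaluation
at an element of $Q$. So $\Lambda'=\Lambda_\nu$ for some
$\nu=\sum\nu_i\alpha_i$. Evaluation at $K_{2\omega_i}$ shows that $n(\alpha_i)$
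divides $\nu_i$. For any highest weight, $F_i^{n(\alpha_i)}v$ generates a Verma
submodule. By the last paragraph of \ref{verma}, this submodule has the same
annihilator as the whole module. The proposition follows.
\end{proof}

\subsection{}\label{prime}
\begin{cor}
The ideals $I(\Lambda)\subset\wU$ and $\Ann_{\bU}M(\Lambda)\subset\bU$ are prime.
\end{cor}
\begin{proof}
Graded $\bU$-submodules of $M(\Lambda)$ are $\Gamma$-stable, so they are
$\wU$-submodules. By \ref{rep} and Proposition~\ref{linked}, all non-zero graded
submodules have annihilator $I(\Lambda)$. Hence, in either algebra, if a product
of two graded ideals kills $M(\Lambda)$, then one of them does. Since $Q$ is an
orderable group, a graded ideal with this property is prime.
\end{proof}

\section{The annihilation theorem}\label{secgen}

\subsection{}\label{hat1}
\begin{thm}
If $q$ is not a root of unity, then $I(\Lambda)=\wU\Ker\chi_\Lambda$ for every
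$\Lambda$. Moreover $Z$ is the centre of $\wU$.
\end{thm}
\begin{proof}
Put $R=\wU/\wU\Ker\chi_\Lambda$ and let $I$ be the image of $I(\Lambda)$ in $R$.
By Proposition~\ref{linked}, $I$ is the annihilator of every Verma module over
$R$. Suppose that $I\neq0$.

We first show that the left module $I$ has a Verma subquotient. Let
$\cU^+_{\geq n}$ be the sum of the weight spaces of $\cU^+$ of height at least
$n$. By Proposition~\ref{free},
$$R/R\,\cU^+_{\geq n}\simeq\cU^-\otimes\cH\otimes(\cU^+/\cU^+_{\geq n}),$$
and $I$ has a non-zero image in this module for large $n$. A non-zero homogeneous
component of greatest height of this image is finite dimensional, $H$-stable and
killed by the $E_i$. An $H$-eigenvector in it generates a Verma module, because
the ambient module is free over the domain $\cU^-$.

Let $I'=\{u\in R:uI=0\}$. This ideal kills a Verma module, so $I'\subset I$ and
$I'^2=0$. By Proposition~\ref{semiprime}, $I'=0$. Hence $I$ is an essential right
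ideal of the semiprime noetherian ring $R$. By Goldie's theorem it contains a
regular element. Factoring by an ideal which contains a regular element lowers
the Gelfand--Kirillov dimension by at least one \cite[3.15]{KL}. The
$z_i-\chi_\Lambda(z_i)$ form a regular sequence in $\wU$, by
Proposition~\ref{free}. Therefore
\begin{equation}\label{gk}
\GK R/I\leq(2N+l)-l-1=2N-1 .
\end{equation}

On the other hand, the $t_{\Lambda_\nu}$, $\nu\in Q$, are pairwise distinct, and
$Wt_\Lambda$ is finite. So $M(\Lambda)$ contains a graded simple Verma module
$M'$. Let $v'$ be its highest weight vector, placed in degree $0$. The pairings
$\cU^+_\nu\times M'_{-\nu}\to\kk v'$ are non-degenerate. Suppose that a non-empty
sum $\sum y_jx_j$ kills $M'$, where $0\neq y_j\in\cU^-$ and the $x_j\in\cU^+$ are
linearly independent weight vectors. Number them so that the weight $\nu$ of
$x_1$ has least height. There is a $u\in M'_{-\nu}$ with $x_1u=v'$ and $x_ju=0$
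for $j\neq1$. Then $y_1v'=0$, which is absurd. Thus the $F^aE^b$ are linearly
independent in $R/I$, and $\GK R/I\geq2N$. This contradicts \eqref{gk}, so $I=0$.

A central element of $\wU$ has weight zero and acts by a scalar on each Verma
module. It is therefore congruent to a scalar modulo $\wU\Ker\chi$, for every
$\chi$. Expand it in a $Z$-basis of $\wU$ containing $1$. The coefficients of the
basis elements other than $1$ lie in every maximal ideal of $Z$, so they vanish.
\end{proof}

\subsection{}\label{descent}
We now pass to $\bU$. Put $\tU=\bU\oplus\bU\xi$, and write its elements as
$s=s'+s''\xi$. If $s$ is central in $\tU$, then so are $s'$ and $s''\xi$. In that
case $s'$ and $s''T$ lie in $\cZ$, and $s''$ is an even element of $\cA$.

\begin{lem}
Let $q$ be arbitrary and $M=M(\Lambda)$. Assume that $I(\Lambda)=\wU S$ for a set
$S$ of central elements of $\tU$.
\begin{enumerate}
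\item[(i)] The left ideal $\Ann_{\bU}M^\eps$ is generated by the $s'+\eps s''$,
$s\in S$.
\item[(ii)] If $c_\Lambda\neq0$, then $\Ann_{\bU}M$ is generated by
$T^2-c_\Lambda^2$ and the $s'+c_\Lambda^{-1}s''T$, $s\in S$.
\end{enumerate}
\end{lem}
\begin{proof}
The elements listed lie in the respective annihilators. The algebra $\wU$ is a
free right $\tU$-module with a basis containing $1$, so $\Ann_{\tU}M=\tU S$.

Define $\pi:\tU\to\bU$ by $\pi(x)=x'+\eps x''$. Then $\pi(xs)=\pi(x)\pi(s)$ for
$s\in S$. If $u\in\bU$ kills $M^\eps$, then $u(1+\eps\xi)\in\tU S$. Applying
$\pi$ gives $2u\in\bU\pi(S)$, which is (i). For (ii), apply to the inclusion
$\Ann_{\bU}M\subset\tU S$ the algebra homomorphism
$\tU\to\bU/(T^2-c_\Lambda^2)$ which extends the quotient map and sends $\xi$ to
$c_\Lambda^{-1}T$.
\end{proof}

\subsection{}\label{main1}
\begin{thm}
Assume that $q$ is not a root of unity, and let $M=M(\Lambda)$ be a Verma module
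over $\bU$.
\begin{enumerate}
\item[(i)] $\Ann_{\bU}M^\eps=\bU\Ann_{\cA}M^\eps$ for $\eps=\pm$.
\item[(ii)] $\Ann_{\bU}M=\bU\Ann_{\cA}M$.
\item[(iii)] $\Ann_{\bU}M=\bU\Ann_{\cZ}M$ if and only if
$\Lambda(k_{\beta_i})^2q^{2(\rho,\beta_i)}\neq-1$ for $1\leq i\leq l$. In every
case $(\Ann_{\bU}M)^2\subset\bU\Ann_{\cZ}M$.
\end{enumerate}
More precisely, these annihilators are generated by the $z_i-\chi_\Lambda(z_i)$,
$i<l$, and one further element. In {\rm(i)} it is $T-\eps c_\Lambda$. In
{\rm(ii)} it is $T^2-c_\Lambda^2$ if $c_\Lambda\neq0$, and $T$ if $c_\Lambda=0$.
\end{thm}
\begin{proof}
By Theorem~\ref{hat1}, Lemma~\ref{descent} applies to
$S=\{z_i-\chi_\Lambda(z_i):1\leq i\leq l\}$. This gives (i). It also gives (ii)
and \eqref{A3} when $c_\Lambda\neq0$, which by \eqref{cl} is the condition in
(iii).

Let $c_\Lambda=0$. Then $I(\Lambda)$ is generated as a left ideal by $T$ and the
$z_i-\chi_\Lambda(z_i)$, $i<l$. These elements lie in $\bU$, and
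$\wU=\bigoplus_{g\in\Gamma}g\bU$, so (ii) follows. So does the inclusion in
(iii), since $T$ is normal and $T^2\in\cZ$. An element of $\cZ$ commutes with the
$k_\mu$, so it has weight zero and is central in $\wU$. Hence
$\cZ=Z\cap\bU=\kk[z_1,\dots,z_{l-1},z_l^2]$. As $\wU$ is free over $Z$, the
element $z_l$ does not lie in $\wU\Ann_{\cZ}M$. Thus $T\notin\bU\Ann_{\cZ}M$.
\end{proof}

\subsubsection{}
\begin{rem}
Over $\C(\sqrt q)$ with $q$ an indeterminate, one recovers \cite[Theorem 6.5]{L}
as follows. Let $\mathrm F$ be the locally finite part of $\cU$, and put
$\mathrm F_\lambda=(\ad\cU)K_{-2\lambda}$. One has
$\cU=\bigoplus_{\mu\in L/2P}K_\mu\cU'$ with
$\cU'=\bigcup_{\lambda\in P^+}K_{2\lambda}\mathrm F$ \cite[7.1]{J}. Also
$1\in\mathrm F\,\mathrm F_\lambda$, because $\mathrm F_\lambda$ is a subcoalgebra
of the braided Hopf algebra $\mathrm F$ \cite[7.4]{Maj}. Let $\mathfrak b$ be an
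ideal of $Z$, and $V$ a finite dimensional $\ad$-submodule of
$\mathrm F\cap\cU\mathfrak b$. For large $\lambda$ one has
$K_{-2\lambda}V\subset\mathrm F\mathfrak b$. Hence
$\mathrm F_\lambda V\subset\mathrm F\mathfrak b$, and so
$V\subset\mathrm F\mathfrak b$. Thus
$\mathrm F\cap\cU\mathfrak b=\mathrm F\mathfrak b$. Applying the Zhang
transformation $\Psi$ of \cite{L} on each weight space gives
$\Psi(\mathrm F)\cap\bU\mathfrak a=\Psi(\mathrm F)\mathfrak a$ for every ideal
$\mathfrak a$ of $\Psi(Z)$. It remains to intersect the equalities of the theorem
with $\Psi(\mathrm F)$.
\end{rem}

\section{The annihilation theorem at roots of unity}\label{secroot}

In this section $q$ is a root of unity. As in \cite{BG}, we call $\Lambda$
\emph{unramified} if
$$t_\Lambda(\gamma)^{n(\gamma)}=1\ \Longrightarrow\ t_\Lambda(\gamma)=1
\qquad\text{for all }\gamma\in\Delta,$$
and \emph{ramified} otherwise. This depends only on $\chi_\Lambda$. The
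unramified weights are Zariski dense in the character group of $H$.

\subsection{Baby Verma modules}\label{baby}
Put $\kappa=\sum_{\gamma>0}(n(\gamma)-1)\gamma$ and
$$\Et=E_{\gamma_1}^{n(\gamma_1)-1}\cdots E_{\gamma_N}^{n(\gamma_N)-1},\qquad
\Ft=F_{\gamma_N}^{n(\gamma_N)-1}\cdots F_{\gamma_1}^{n(\gamma_1)-1}.$$
Let $M'(\Lambda)=\cU^+v'$ be the Verma module of \emph{lowest} weight
$\Lambda_{-\kappa}$, graded with $v'$ in degree $-\kappa$. Set
$$X(\Lambda)=M(\Lambda)\Big/\sum_{\gamma>0}F_\gamma^{n(\gamma)}M(\Lambda),\qquad
X'(\Lambda)=M'(\Lambda)\Big/\sum_{\gamma>0}E_\gamma^{n(\gamma)}M'(\Lambda).$$
By Lemma~\ref{normal}, these are graded modules with bases $F^av$ and $E^av'$,
where $0\leq a_s<n(\gamma_s)$. The first assertion below is essentially known
(see \cite{DK,HY}).

\begin{lem}
\begin{enumerate}
\item[(i)] $\Et\Ft v\neq0$ in $M(\Lambda)$ if and only if $\Lambda$ is unramified.
\item[(ii)] If $\Lambda$ is unramified, then $X(\Lambda)$ is graded simple and
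isomorphic to $X'(\Lambda)$.
\item[(iii)] If $\Lambda$ is ramified, then $\Et$ kills $M(\Lambda)$, but
$\Et v'\neq0$ in $X'(\Lambda)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We may compute in $X(\Lambda)$. Put $v_0=v$ and
$v_s=F_{\gamma_s}^{n(\gamma_s)-1}v_{s-1}$. Fix $s$, and write $\gamma=\gamma_s$,
$n=n(\gamma)$. The linear form $(w_{s-1}\rho,-)$ is negative on
$\gamma_1,\dots,\gamma_{s-1}$ and positive on $\gamma_s,\dots,\gamma_N$. Among
the degrees of $X(\Lambda)$ it is thus maximal at the degree of $v_{s-1}$, whence
$E_\gamma v_{s-1}=0$. If $K_\gamma v_{s-1}=xv_{s-1}$, the rank one commutation
formula gives
$$E_\gamma^{n-1}v_s=[n-1]_{q_\gamma}!\prod_{j=0}^{n-2}
\frac{xq_\gamma^{-j}-x^{-1}q_\gamma^{j}}{q_\gamma-q_\gamma^{-1}}\;v_{s-1}.$$
Since $q^{2n(\gamma_r)(\gamma_r,\gamma)}=1$ and
$\sum_{r<s}\gamma_r=\rho-w_{s-1}\rho$, one finds
$x^2=t_\Lambda(\gamma)q_\gamma^{-2}$. So the scalar vanishes exactly when
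$t_\Lambda(\gamma)\in\{q_\gamma^2,q_\gamma^4,\dots,q_\gamma^{2(n-1)}\}$. Taking
the product over $s$ proves (i).

(ii) For reasons of degree, the $F_i$ kill $\Ft v\in X(\Lambda)$. So there is a
homomorphism $X'(\Lambda)\to X(\Lambda)$ with $v'\mapsto\Ft v$. It is onto by
(i), and bijective by dimension. A non-zero graded submodule of $X(\Lambda)$
contains a homogeneous highest weight vector $u$, whose weight is again
unramified. By (i), $\Ft u\neq0$. This forces $u$ to have degree $0$.

(iii) The module $M(\Lambda)$ is spanned by the $yF^av$, where $y$ is a monomial
in the $F_\gamma^{n(\gamma)}$ and $a_s<n(\gamma_s)$ for all $s$. The element
$\Et$ commutes with $y$ up to a scalar. It kills $F^av$ by (i) if $F^a=\Ft$, and
for reasons of degree otherwise. Finally, $\Et v'$ is the class of $\Et$ in
$\cU^+/(E_\gamma^{n(\gamma)})_{\gamma>0}$. This class does not depend on
$\Lambda$, and it is non-zero by (i) and (ii).
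\end{proof}

\subsection{}\label{hat2}
Let $J(\Lambda)\subset I(\Lambda)$ be the ideal of $\wU$ generated by
$$\Ker\chi_\Lambda,\qquad E_\gamma^{n(\gamma)}\quad(\gamma>0),\qquad
h-\Lambda(h)\quad(h\in H_0).$$

\begin{thm}
The ideal $I(\Lambda)/J(\Lambda)$ is nilpotent. It is zero if and only if
$\Lambda$ is unramified.
\end{thm}
\begin{proof}
Put $R=\wU/J(\Lambda)$. This is a graded algebra whose degrees have height at
most that of $\kappa$. The group $H$ acts diagonally on every $R$-module. Hence
every non-zero $R$-module contains a highest weight vector, of weight linked to
$\Lambda$. By Proposition~\ref{linked}, $I(\Lambda)$ kills every $R$-module
generated by highest weight vectors, and in particular every simple one. By
\ref{normal}, $R$ is a finite module over a finitely generated central
subalgebra, so its Jacobson radical is nilpotent. This proves the first
assertion.

Let $\Lambda$ be unramified. By Lemma~\ref{baby}(i), $\Et$ kills no non-zero
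$R$-module, so $R=R\Et R$. The subspace $\Et R$ is $H$-stable and is killed by
the $E_i$, since $E_i\Et=0$ in $R$. Thus the left module $R$ is generated by
highest weight vectors, and $I(\Lambda)=J(\Lambda)$.

Let $\Lambda$ be ramified. Both $Z$ and $H_0$ act on $X'(\Lambda)$ by scalars.
These can be read on $\Et v'$, which is a highest weight vector of weight
$\Lambda$. Hence $J(\Lambda)$ kills $X'(\Lambda)$. By Lemma~\ref{baby}(iii),
$\Et\in I(\Lambda)\setminus J(\Lambda)$.
\end{proof}

\subsection{}\label{actA}
We return to $\bU$. Let $m\geq3$ be the order of $-q$, and let $\bU_{\bar0}$ be
the even part of $\bU$. The algebra $\cA$ is $Q$-graded. Its weights lie in $mQ$,
because it commutes with the $k_\mu$. For $\gamma>0$, let $x_\gamma$ be the
element $gE_\gamma^{n(\gamma)}$, $g\in\Gamma$, which lies in $\bU$. It is a
polynomial in the $e_i$.

\begin{lem}
\begin{enumerate}
\item[(i)] If $\Lambda$ is unramified, $X(\Lambda)^\eps$ is a graded simple
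$\bU_{\bar0}$-module.
\item[(ii)] Let $\Lambda$ be arbitrary and let $a\in\cA$ have weight $\nu$. If
$\nu\neq0$, then $a$ kills $X'(\Lambda)$. If $\nu=0$, then $a$ acts on
$X(\Lambda)^\eps$ and on $X'(\Lambda)^\eps$ by one and the same scalar.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Lambda$ be unramified. By Lemma~\ref{baby}(ii), $X=X(\Lambda)$ is graded
simple over $\bU$. Both $X^+$ and $X^-$ are non-zero, since $v$ and $F_lv$ have
opposite parities. This gives (i).

If $a$ is even, it induces a homogeneous $\bU_{\bar0}$-endomorphism of the finite
dimensional module $X^\eps$. By (i), this is a scalar if $\nu=0$ and is zero
otherwise. If $a$ is odd, then $\nu\neq0$, and $a^2$ kills $X$ by the even case.
For homogeneous $u\in\bU$, the element $a$ commutes either with $u$ or with $ua$,
so $aua=ua^2$. Thus $a\bU aX=0$, and $aX=0$ by simplicity. As
$X\simeq X'(\Lambda)$, this proves (ii) for unramified $\Lambda$. In the bases of
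\ref{baby}, the matrix entries of $a$ are regular functions of $\Lambda$. So (ii)
follows in general by density.
\end{proof}

\subsection{}\label{main2}
\begin{thm}
Assume that $-q$ has finite order $m$, and let $M=M(\Lambda)$ be a Verma module
over $\bU$. Then $\Ann_{\bU}M$ is a prime ideal, nilpotent modulo
$\bU\Ann_{\cZ}M$. Moreover, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\Ann_{\bU}M^\eps=\bU\Ann_{\cA}M^\eps$ for both values of $\eps$;
\item[(ii)] $\Ann_{\bU}M=\bU\Ann_{\cA}M$;
\item[(iii)] $\Ann_{\bU}M=\bU\Ann_{\cZ}M$;
\item[(iv)] $\Lambda$ is unramified, and either $m$ is odd, or $l=1$ and $4$
divides $m$.
\end{enumerate}
\end{thm}
\begin{proof}
The values of $n(\gamma)$ are as follows.
$$\begin{array}{l|ccc}
&m\text{ odd}&m\equiv2\ (\mathrm{mod}\ 4)&m\equiv0\ (\mathrm{mod}\ 4)\\ \hline
\gamma\text{ long}&m&m/2&m/2\\
\gamma=\beta_i&2m&m/2&m
\end{array}$$
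There are no long roots if $l=1$. Note also that $H_0=\{k_\mu^m:\mu\in Q\}$ if
$m$ is odd.

\smallskip
\emph{The first assertion.} Primeness is Corollary~\ref{prime}. The algebra $\bU$
is a finite module over a finitely generated central subalgebra. As in
\ref{hat2}, it suffices to show that $\Ann_{\bU}M$ kills every simple
$\bU$-module $V$ which is killed by $\Ann_{\cZ}M$. Such a $V$ is finite
dimensional. Each $x_\gamma$ is normal and has a power in $\Ann_{\cZ}M$, so it
kills $V$. All sufficiently long monomials in the $e_i$ then kill $V$, and $V$ is
a quotient of a Verma module.

The highest weight of this Verma module agrees with $\Lambda$ on the central
elements $k_\mu^m$. It is therefore the restriction of some
$\Lambda'=\Lambda_\nu$. The characters $\chi_{\Lambda'}$ and $\chi_\Lambda$ agree
on $z_1,\dots,z_{l-1},z_l^2$. If $m$ is even, then $h=k_{2\omega_l}^{m/2}\xi$
lies in $H_0$ and $hz_l\in\cZ$, so they agree on $z_l$ too. If $m$ is odd, we may
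multiply $\Lambda'$ by a character which is trivial on the $k_\mu$ and sends
$\xi$ to $-1$. This changes the sign of $\chi_{\Lambda'}(z_l)$, and changes
neither the $\bU$-module nor $\Lambda'|_{H_0}$. In both cases we may take
$\Lambda'$ linked to $\Lambda$, and Proposition~\ref{linked} applies.

\smallskip
\emph{Assume} (iv). The weight $n(\gamma)\gamma$ of $x=x_\gamma$ is even and lies
in $mQ$, so $x$ commutes with $\xi$ and with the $k_\mu$. By Lemma~\ref{normal},
$xe_j=a_je_jx$ and $xf_j=b_jf_jx$ for some scalars $a_j,b_j$. As $x$ is an even
polynomial in the $e_i$, one has $xf_j-f_jx\in\kk H\,\cU^+$. The triangular
decomposition forces $b_j=1$. Since $x$ commutes with
$k_{\alpha_j}-k_{\alpha_j}^{-1}$, it follows that $a_j=1$. So $x_\gamma$ is
central in $\tU$.

Moreover $H_0\subset\tU$: this was noted above for odd $m$, and $\tU=\wU$ if
$l=1$. By Theorem~\ref{hat2}, Lemma~\ref{descent} applies to
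$$S=\{z_i-\chi_\Lambda(z_i)\}_{1\leq i\leq l}\cup\{x_\gamma\}_{\gamma>0}\cup
\{h-\Lambda(h)\}_{h\in H_0}.$$
Finally, $n(\beta_i)$ is even and $\Lambda$ is unramified, so
$t_\Lambda(\beta_i)\neq-1$. Thus $c_\Lambda\neq0$ by \eqref{cl}. The lemma gives
(i) and (iii), with explicit generators, and (iii) implies (ii).

\smallskip
\emph{Assume that} (iv) \emph{fails.} We shall construct a $\wU$-module $Y$ such
that
\begin{equation}\label{test}
(\Ann_{\cA}M^\eps)Y^\eps=0\quad(\eps=\pm),\qquad(\Ann_{\bU}M)Y\neq0 .
\end{equation}
This excludes each of (i), (ii) and (iii). If $\Lambda$ is ramified, take
$Y=X'(\Lambda)$. The first condition follows from Lemma~\ref{actA}(ii). The
second follows from Lemma~\ref{baby}(iii), since $g\Et\in\bU$ for some
$g\in\Gamma$.

In the remaining case $\Lambda$ is unramified, $m$ is even, and either $l\geq2$
or $m\equiv2\pmod4$. Then $n:=n(\alpha_1)$ equals $m/2$. Let $Y$ be the quotient
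of $M'(\Lambda)$ by the images of $E_1^{2n}$ and of the $E_\gamma^{n(\gamma)}$,
$\gamma\neq\alpha_1$. The element $x_{\alpha_1}\in\Ann_{\bU}M$ does not kill $Y$.
Put $Y_1=E_1^nY$. Then $Y/Y_1=X'(\Lambda)$, and $Y_1$ is
$X'(\Lambda_{n\alpha_1})$ with its gradation shifted by $n\alpha_1$. The weight
$\Lambda_{n\alpha_1}$ is linked to $\Lambda$, hence unramified. By
Lemma~\ref{baby}(ii) and Proposition~\ref{linked}, $I(\Lambda)$ kills both $Y_1$
and $Y/Y_1$.

Let $a\in\Ann_{\cA}M^\eps$ have weight $\nu$. Then $\nu\in mQ$, so $a$ is even.
Since $a(1+\eps\xi)\in I(\Lambda)$, the action of $a$ on $Y^\eps$ factors through
a $\bU_{\bar0}$-homomorphism $(Y/Y_1)^\eps\to Y_1^\eps$ of degree $\nu$. Suppose
that it is non-zero. It is then bijective, by Lemma~\ref{actA}(i). Each parity
component of $X(\Lambda)$ or $X(\Lambda_{n\alpha_1})$ has a unique degree of
greatest height, namely $0$ or $-\alpha_l$. Hence
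$$\nu\in n\alpha_1+\{0,\pm\alpha_l\}.$$
If $l\geq2$, the $\beta_1$-coordinate of $\nu$ is $m/2$. If $l=1$, it is $m/2$ or
$m/2\pm1$, and $m\geq6$. In no case is it divisible by $m$. This contradiction
shows that $aY^\eps=0$, and \eqref{test} holds.
\end{proof}

\section{The classical case}\label{seccl}

\subsection{}
In this section the ground field is $\C$. Let $U$ be the enveloping algebra of
$\fg=\osp(1,2l)$, $\mathfrak h$ its Cartan subalgebra, and $A$ the centralizer in
$U$ of the even part of $U$. We use two results of \cite{GL} (for the second see
also \cite{G}). First, $\Ann_UM=U\Ann_AM$ for every Verma module $M$. Second, $A$
contains an even element $T$ which anticommutes with the odd elements and acts on
a highest weight vector of weight $\lambda$ by
$c=\prod_i(\lambda+\rho,\beta_i)$.

\subsection{}\label{classical}
\begin{thm}
For every Verma module $M=M^+\oplus M^-$ over $\osp(1,2l)$ and for $\eps=\pm$,
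one has $\Ann_UM^\eps=U\Ann_AM^\eps$.
\end{thm}
\begin{proof}
Let $\lambda$ be the highest weight, and let $M^+$ contain the highest weight
vector. Suppose that $c\neq0$ and $uM^\eps=0$. In the identity
$$2cu=u(c+\eps T)+u(c-\eps T),$$
the first term kills $M$, so it lies in $U\Ann_AM$. The second lies in
$U\Ann_AM^\eps$. This proves the theorem for $c\neq0$.

Suppose that $c=0$. It is enough to show that $\Ann_UM^+=\Ann_UM^-$. Adjoin to
$U$ an involution $\xi$ implementing the parity. Let $I(\lambda,\eps)$ be the
annihilator in $U\oplus U\xi$ of the Verma module of highest weight $\lambda$
with $\xi v=\eps v$. An element $u\in U$ kills $M^\eps$ if and only if
$u(1+\xi)\in I(\lambda,\eps)$. So we must show that $I(\lambda,+)=I(\lambda,-)$.
Lemma~\ref{rankone} holds here with the same proof, with
$S(\mathfrak h)\oplus S(\mathfrak h)\xi$ in place of $\kk H$.

For $i<l$, the algebra $\cL^0$ is generated by $\mathfrak h$, $\xi$ and the
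Casimir element of $\mathfrak{sl}_2$. The latter takes the same value at
$\lambda$ and at $s_i.\lambda=s_i(\lambda+\rho)-\rho$. An element $p+p'\xi$, with
$p,p'\in S(\mathfrak h)$, kills the rank one Verma module if and only if
$p+\eps p'$ vanishes on the line $\lambda+\C\alpha_i$. Hence
$I(\lambda,\eps)=I(s_i.\lambda,\eps)$. These reflections generate all the
permutations of the $\beta_j$, so we may assume that $(\lambda+\rho,\beta_l)=0$.

Now take $i=l$. Choose root vectors $e,f$ of weights $\pm\beta_l$ such that
$h=ef+fe$ satisfies $\mu(h)=(\mu,\beta_l)$. Then $\cL^0$ is generated by
$\mathfrak h$, $\xi$ and the element $h+\frac12-2fe$ (see \cite{Pi,AB}). This
element anticommutes with $f$ and kills $v$, so it kills $\C[f]v$. Furthermore,
$p+p'\xi$ acts on $f^nv$ by
$$p(\lambda-n\beta_l)+(-1)^n\eps\,p'(\lambda-n\beta_l).$$
This vanishes for all $n\geq0$ if and only if both $p$ and $p'$ vanish on
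$\lambda+\C\beta_l$. The condition does not depend on $\eps$, and therefore
$I(\lambda,+)=I(\lambda,-)$.
\end{proof}

\end{document}
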